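\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bfa{{\mathbf a}} \def\bfb{{\mathbf b}} \def\bft{{\mathbf t}}
\def\bfw{{\mathbf w}} \def\bfx{{\mathbf x}} \def\bfy{{\mathbf y}}
\def\calB{{\mathcal B}} \def\calO{{\mathcal O}}
\def\Ad{{\mathbf A}} \def\C{{\mathbb C}} \def\Q{{\mathbb Q}}
\def\R{{\mathbb R}} \def\T{{\mathbb T}} \def\Z{{\mathbb Z}}
\def\grm{{\mathfrak m}} \def\grM{{\mathfrak M}}
\def\eps{\varepsilon} \def\dd{\,{\rm d}}
\def\Br{{\rm Br}} \def\inv{{\rm inv}} \def\cores{{\rm cores}}

\begin{document}

\title[Norms as products of linear polynomials]
{Norms as products of linear polynomials:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K/F$ be an extension of number fields. Schindler and Skorobogatov
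showed that the Brauer--Manin obstruction accounts for all failures of the
Hasse principle and of weak approximation when a norm from $K$ is equated
to a product of powers of $2r$ general linear polynomials in $r$ variables.
We give a short proof of their theorem. The descent is carried out with one
explicit map and with cyclic algebras. The circle method needs only Weyl's
inequality in one variable and a divisor bound, and a single minor arc
estimate also gives the convergence of the singular series and the singular
integral.
\end{abstract}
\maketitle

\section{Introduction}

Let $F$ be a number field of degree $m$, let $K$ be an extension of $F$ of
degree $n\geq 2$, and write $N=N_{K/F}$. Take $c\in F^*$, positive integers
$e_1,\ldots,e_{2r}$, and non-zero polynomials $L_1,\ldots,L_{2r}$ over $F$
of degree at most one in $\bft=(t_1,\ldots,t_r)$. If $z$ is a variable with
values in $K$, viewed as $n$ variables over $F$, then
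\begin{equation}\label{main}
\prod_{i=1}^{2r}L_i(\bft)^{e_i}=cN(z)
\end{equation}
defines an affine hypersurface $X$ over $F$. For $r=1$ its rational points
were studied over $\Q$ in \cite{HBS} and \cite{CHS}, and over any number
field in \cite{SJ}. Schindler and Skorobogatov \cite{SS} treated all $r$
and all $F$ under the following hypothesis, in which $L_0=1$.

\smallskip

Condition I. {\em For each $j\in\{0,\ldots,2r\}$ the other $2r$ indices can
be divided into two sets $J$, $J'$ of size $r$ such that each of the
families $(L_i)_{i\in J\cup\{j\}}$ and $(L_i)_{i\in J'\cup\{j\}}$ is
linearly independent.}

\smallskip

Our aim is to give a simpler proof of their main result
\cite[Thm.~1.1]{SS}. We write $\Ad$ for the ad\`eles of $F$.

\begin{theorem}[Schindler--Skorobogatov]\label{thm1}
Assume Condition I, and let $X^c$ be any smooth and proper model of $X$.
Then $X^c(F)$ is dense in the Brauer--Manin set $X^c(\Ad)^{\Br(X^c)}$.
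If $X^c$ has an $F$-point, or if $X$ has a smooth $F$-point, then $X(F)$ is
Zariski dense in $X$.
\end{theorem}

In the arXiv version of \cite{SS} the hypothesis of the last assertion is
that $X(F)\neq\emptyset$. This has to be understood as above, since
singular points do not suffice: the equation
$t^2(t-1)^2=-(z_1^2+z_2^2)$ satisfies Condition~I and has exactly two
solutions in $\Q$.

As in \cite{HBS} and \cite{SS}, a descent reduces the theorem to a
statement about linear equations in norms. Let $Y$ be the variety
\begin{equation}\label{Y}
\bfa_0+\sum_{j=1}^{2r}N(y_j)\bfa_j=0,\qquad N(y_1)\cdots N(y_{2r})\neq0,
\end{equation}
where the $y_j$ take values in $K$, and the vectors
$\bfa_0,\ldots,\bfa_{2r}\in F^r$ satisfy the dual of Condition I.

\smallskip

Condition II. {\em For each $j$ the vectors $\bfa_i$ with $i\neq j$ can be
divided into two bases of $F^r$.}

\begin{theorem}\label{thm2}
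Under Condition II the set $Y(F)$ is dense in $\prod_\nu Y(F_\nu)$, the
product being over all places of $F$.
\end{theorem}

We prove this by counting integral zeros of
$$f(\bfx)=\sum_{j=0}^{2r}N(x_j)\bfa_j,\qquad \bfx=(x_0,\ldots,x_{2r}).$$
A $\Z$-basis of $\calO_K$ identifies $\calO_K^{2r+1}$ with $\Z^D$, where
$D=mn(2r+1)$. Suppose that for each $p\leq\infty$ we are given a zero
$\bfx^{(p)}\in\Q_p^D$ of $f$ whose $2r+1$ components are invertible in
$K\otimes_\Q\Q_p$, and that $\bfx^{(p)}\in\Z_p^D$ for $p<\infty$. Fix a
positive integer $M$ and put
$$\Omega_p=\bfx^{(p)}+M\Z_p^D\quad(p<\infty),\qquad
\Omega_\infty=\bfx^{(\infty)}+(-1/M,1/M)^D.$$
For large real $P$ let $\calB$ be the set of
$\bfx\in\Z^D\cap P\Omega_\infty$ which lie in $\Omega_p$ for every prime
$p$.

\begin{theorem}\label{thm3}
Let $\bfa_0,\ldots,\bfa_{2r}\in\calO_F^r$ satisfy Condition II. There are
$\mu>0$ and $\delta>0$ such that the number of zeros of $f$ in $\calB$ is
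$$\mu P^{mn(r+1)}+O(P^{mn(r+1)-\delta}).$$
\end{theorem}

Theorems \ref{thm2} and \ref{thm3} are versions of
\cite[Thms.~1.3 and 1.4]{SS}, and are proved here from the beginning. The
argument is shorter than that of \cite{SS} for three reasons.

First, we map $Y$ directly to $X$, and select the coefficients of $Y$ by
class field theory. This replaces the equivariant compactification, the
computation of the Picard group, the universal and vertical torsors, the
purity theorem and Sansuc's theorem. Nor do we need the later general
theorem on descent under tori \cite[Cor.~2.2]{HW}. Applying Harari's formal
lemma to cyclic algebras is a familiar step in the fibration method, see
\cite{CTSD} and \cite{HSW}. Lemma~\ref{cft} is a form of strong
approximation for torsors under tori (compare \cite{Ha08}), for which we
give a direct proof.

Secondly, we estimate exponential sums along lines, where the classical
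inequality of Weyl applies. This suffices because the norms from $K$ span
$F$ over $\Q$. Birch's estimates in many variables or over number fields,
used in \cite{SS} and \cite{SJ}, are not needed. Freezing all variables but
one is an old device; see \cite{TJ} for a recent use.

Thirdly, we make no separate study of the convergence of the singular
series and the singular integral. They form a single integral, each dyadic
piece of which is bounded by the minor arc estimate for a suitable $P$.
This develops an idea of \cite{HBS}, also used in \cite{SS} and \cite{SJ},
where complete sums are bounded in mean square by applying the circle
method to an auxiliary problem; compare also \cite[Lemma~4.2]{DW}.

The divisor bound, which goes back to Birch, Davenport and Lewis
\cite{BDL}, and its combination with Condition II through the
Cauchy--Schwarz inequality are the same as in \cite{SS}. For $F=\Q$,
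Browning and Matthiesen \cite{BM} can allow any number of linear factors,
but their proof uses the descent of \cite{SS} and the inverse theorem of
Green, Tao and Ziegler.

In Section \ref{desc} we deduce Theorem \ref{thm1} from Theorem \ref{thm2}.
Section \ref{circ} contains the proofs of Theorems \ref{thm2} and
\ref{thm3}. Apart from textbook facts, we use only the results stated below
as (A), (B), (C) and (D).

\section{Descent}\label{desc}

Linearity plays no role in the descent, so let
$L_1,\ldots,L_d\in F[\bft]$ be any non-zero polynomials, with $d\geq1$.
Let $X$ be the hypersurface $\prod_{i=1}^dL_i(\bft)^{e_i}=cN(z)$, and let
$U\subset X$ be the open subset where $N(z)\neq0$. Over an algebraic
closure $N$ is a product of $n$ independent linear forms, so $U$ is smooth
and geometrically integral. It is dense in $X$, because $X\setminus U$ has
codimension at least two in the ambient affine space. For
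$\varrho\in(F^*)^d$ let $V_\varrho$ be the variety
\begin{equation}\label{V}
L_i(\bft)=\varrho_iN(y_i)\neq0,\qquad 1\leq i\leq d.
\end{equation}

\begin{theorem}\label{descent}
Suppose that $V_\varrho(F)$ is dense in $\prod_\nu V_\varrho(F_\nu)$ for
every $\varrho$. Then the conclusions of Theorem \ref{thm1} hold for $X$.
\end{theorem}

We shall use three known results. If $E$ is a field,
$\chi\in H^1(E,\Q/\Z)$, and $a$ is an invertible function on an
$E$-scheme, then $(\chi,a)$ denotes the Brauer class of the associated
cyclic algebra. It is killed by the order of $\chi$.

\smallskip

(A) {\em Class field theory} \cite[Ch.~VII]{CF}. Let $E$ be a number field.
Every open subgroup of the id\`ele class group of $E$ has finite index.
Every homomorphism from this group to $\Q/\Z$ with open kernel has the form
$(a_w)\mapsto\sum_w\inv_w(\chi,a_w)$ for some $\chi\in H^1(E,\Q/\Z)$.

\smallskip

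(B) {\em Chevalley's theorem} \cite[Thm.~1]{Ch}. A subgroup of finite index
in $\calO_F^*$ contains all units congruent to $1$ modulo a suitable
positive integer.

\smallskip

(C) {\em Harari's formal lemma} (\cite[Cor.~2.6.1]{Ha94}, see
\cite[Prop.~1.1]{CTSk}). Let $X^c$ be a smooth, proper and geometrically
integral variety over $F$, let $U'\subset X^c$ be a dense open subset, and
let $B\subset\Br(U')$ be a finite subgroup. Then $U'(\Ad)^B$ is dense in
$X^c(\Ad)^{B\cap\Br(X^c)}$.

\smallskip

Let $G$ be the torus with $G(A)=(A^*)^d\times(K\otimes_FA)^*$ for every
$F$-algebra $A$, and write $K_\nu=K\otimes_FF_\nu$. Define a character
$\phi$ of $G$ and a morphism $g:U\to G$ by
$$\phi(a_1,\ldots,a_d,b)=N(b)^{-1}\prod_{i=1}^d a_i^{e_i},\qquad
g(\bft,z)=(L_1(\bft),\ldots,L_d(\bft),z).$$
The equation of $U$ says that $\phi\circ g=c$. We also put
$$\pi(y_1,\ldots,y_d)=\Big(N(y_1),\ldots,N(y_d),\prod_{i=1}^d y_i^{e_i}\Big).$$
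Each $\gamma=(\varrho,z_0)\in G(F)$ with $\phi(\gamma)=c$ gives a morphism
$$h_\gamma:V_\varrho\to U,\qquad
(\bft,\bfy)\mapsto\Big(\bft,\ z_0\prod_{i=1}^d y_i^{e_i}\Big).$$
By definition, a point $u\in U(F_\nu)$ lies in $h_\gamma(V_\varrho(F_\nu))$
if and only if $\gamma^{-1}g(u)$ lies in $\pi((K_\nu^*)^d)$. The first
lemma shows that this holds when $\gamma$ is close to $g(u)$, and the
second produces such a $\gamma$.

\begin{lemma}\label{local}
For every place $\nu$ there is an open subgroup $H_\nu\subset G(F_\nu)$
such that $H_\nu\cap\ker\phi\subset\pi((K_\nu^*)^d)$.
\end{lemma}

\begin{proof}
Let $x=(a_1,\ldots,a_d,b)\in G(F_\nu)$ satisfy $\phi(x)=1$. Put
$y_1=a_1^{e_1}b^n/N(b)$ and $y_i=a_i^{e_1}$ for $i\geq2$. Then
$N(y_i)=a_i^{ne_1}$ for all $i$, and $\prod y_i^{e_i}=b^{ne_1}$. Thus
$x^{ne_1}=\pi(\bfy)$.

If $\nu$ is complex, then $\ker\phi\cong(\C^*)^{d+n-1}$ is divisible, and
we take $H_\nu=G(F_\nu)$. Otherwise let $w$ be the number of roots of unity
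in $F_\nu$, and let $H_\nu=\{x^{wne_1}:x\in G(F_\nu)\}$. If
$\phi(x^{wne_1})=1$, then $\phi(x)$ is a root of unity. Hence
$\phi(x^w)=1$, and the first paragraph applies to $x^w$.
\end{proof}

\begin{lemma}\label{cft}
For every open subgroup $W\subset G(\Ad)$ there is a finite subgroup
$B\subset\Br(U)$ with the following property. If $u\in U(\Ad)^B$, then
$g(u)\in\gamma W$ for some $\gamma\in G(F)$ with $\phi(\gamma)=c$.
\end{lemma}

\begin{proof}
For $\lambda\in F^*$ write $[\lambda]=(1,\ldots,1,\lambda^{-1})\in G(F)$,
so that $\phi([\lambda])=\lambda^n$. The group
$\Lambda=\{\lambda\in\calO_F^*:[\lambda]\in W\}$ contains all totally
positive units congruent to $1$ modulo some integer. Thus $\Lambda$ has
finite index in $\calO_F^*$, and so has the group $\Lambda^n$ of its $n$-th
powers. By (B) there is an open subgroup $C\subset\Ad^*$ with
$F^*\cap C\subset\Lambda^n$. Put $W'=W\cap\phi^{-1}(C)$.

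The group $G(\Ad)/G(F)$ is a product of id\`ele class groups. By (A) the
quotient $G(\Ad)/G(F)W'$ is finite, and each of its characters $\psi$ is
given by some $\chi_1,\ldots,\chi_d\in H^1(F,\Q/\Z)$ and
$\chi\in H^1(K,\Q/\Z)$. Since $z$ is an invertible function on
$U\times_FK$, we can form
$$A_\psi=\sum_{i=1}^d(\chi_i,L_i(\bft))+\cores_{K/F}(\chi,z)\in\Br(U).$$
Corestriction commutes with base change and preserves local invariants, so
$\sum_\nu\inv_\nu A_\psi(u_\nu)=\psi(g(u))$ for all $u=(u_\nu)\in U(\Ad)$.
Let $B$ be the finite group generated by the classes $A_\psi$.

If $u\in U(\Ad)^B$, then every $\psi$ vanishes at $g(u)$, so
$g(u)=\gamma'w'$ with $\gamma'\in G(F)$ and $w'\in W'$. Now
$c/\phi(\gamma')=\phi(w')$ belongs to $F^*\cap C$, and hence equals
$\lambda^n$ for some $\lambda\in\Lambda$. We take
$\gamma=\gamma'[\lambda]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{descent}]
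Let $\Sigma$ be any finite set of places containing the infinite places and
those ramified in $K$. Apply Lemma \ref{cft} to
$$W=\prod_{\nu\in\Sigma}H_\nu\times\prod_{\nu\notin\Sigma}G(\calO_\nu),$$
where $G(\calO_\nu)$ consists of the elements all of whose components are
units. Take $u=(u_\nu)\in U(\Ad)^B$, write $u_\nu=(\bft_\nu,z_\nu)$, and
let $\gamma=(\varrho,z_0)$ be the element given by the lemma.

For $\nu\in\Sigma$ we have $\gamma^{-1}g(u_\nu)\in H_\nu\cap\ker\phi$, so
$u_\nu$ lifts to $V_\varrho(F_\nu)$ by Lemma \ref{local}. For
$\nu\notin\Sigma$ each $L_i(\bft_\nu)/\varrho_i$ is a unit, hence a norm
from the unramified algebra $K_\nu$, and so
$V_\varrho(F_\nu)\neq\emptyset$. By hypothesis some $F$-point of
$V_\varrho$ is as close as we wish to the lifts at the places of $\Sigma$.
Applying $h_\gamma$ we see that $(u_\nu)_{\nu\in\Sigma}$ is a limit of
points of $U(F)$.

Now let $U'$ be a dense open subset of $U$ which is isomorphic to an open
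subset of $X^c$. Restrict $B$ to $U'$ and put $B_0=B\cap\Br(X^c)$. Since
$U'(F_\nu)$ is open in $U(F_\nu)$, the last paragraph and (C) show that the
closure of $U'(F)$ in $\prod_{\nu\in\Sigma}X^c(F_\nu)$ contains the
projection of $X^c(\Ad)^{B_0}$. As $X^c(\Ad)^{B_0}$ contains the
Brauer--Manin set and $\Sigma$ is arbitrarily large, the first assertion
follows.

The set $X^c(\Ad)^{B_0}$ is open because $B_0$ is finite, and it contains
$X^c(F)$. So if $X^c(F)\neq\emptyset$ and $\nu\in\Sigma$, the closure of
$U'(F)$ in $X^c(F_\nu)$ has non-empty interior. Then $U'(F)$ is Zariski
dense. If $X$ has a smooth $F$-point, we apply this to a smooth
compactification of the smooth locus of $X$, which exists by Hironaka's
theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Let $\ell_j(t_0,\bft)$ be the linear form with $\ell_j(1,\bft)=L_j(\bft)$.
By Condition I the map $(\ell_0,\ldots,\ell_{2r}):F^{r+1}\to F^{2r+1}$ is
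injective. Its image is therefore the kernel of a map
$(v_j)\mapsto\sum v_j\bfb_j$, with $\bfb_j\in F^r$. If $r+1$ of the forms
$\ell_j$ are independent, then no non-zero vector of this image vanishes in
all the corresponding coordinates, so the remaining $r$ vectors $\bfb_j$
are independent. Hence the $\bfb_j$ satisfy Condition II, and so do the
vectors $\bfa_0=\bfb_0$ and $\bfa_j=\varrho_j\bfb_j$, $1\leq j\leq 2r$.
For these vectors the projection $(\bft,\bfy)\mapsto\bfy$ is an isomorphism
from $V_\varrho$ to the variety (\ref{Y}). It remains to combine Theorems
\ref{thm2} and \ref{descent}.
\end{proof}

\section{Circle method}\label{circ}

\subsection{Preliminaries}
We work under the hypotheses of Theorem \ref{thm3}. Put $k=mn$ and $R=mr$,
so that $kr=nR$. We have identified $\calO_K$ with $\Z^k$, and we also
identify $\calO_F^r$ with $\Z^R$. Then $f:\Z^D\to\Z^R$ is given by forms of
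degree $n$ with integer coefficients. Implied constants may depend on
$\eps>0$ and on all the data except $P$, and $|\cdot|$ is the maximum norm.
We write $e(x)=e^{2\pi ix}$.

By the Chinese remainder theorem
$\calB=\calB_0\times\cdots\times\calB_{2r}$, where $\calB_j$ is the
intersection of a coset of $M\Z^k$ with a cube of side $2P/M$. In
particular $\#\calB_j\asymp P^k$. For $\alpha\in\T=\R^R/\Z^R$ let
$$S_j(\alpha)=\frac1{\#\calB_j}\sum_{x\in\calB_j}e(\alpha\cdot N(x)\bfa_j),
\qquad S(\alpha)=\prod_{j=0}^{2r}S_j(\alpha).$$
Thus $S(\alpha)$ is the mean of $e(\alpha\cdot f(\bfx))$ over $\calB$, and
\begin{equation}\label{count}
\#\{\bfx\in\calB:f(\bfx)=0\}=\#\calB\int_\T S(\alpha)\dd\alpha.
\end{equation}

Give $\Gamma=(\Q/\Z)^R\times\R^R$ the product of the counting measure and
the Lebesgue measure. For $Q\geq 1$ let $\Gamma(Q)$ be the set of
$(\theta,\beta)\in\Gamma$ such that $\theta$ has order at most $Q$ and
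$|\beta|\leq Q$. Its measure is $O(Q^{2R+1})$. From now on $P$ and $Q$ are
large and related by
$$P=Q^{2R+4}.$$
Distinct elements of $\T$ of order at most $2Q$ are at distance at least
$1/(4Q^2)$ from each other. Hence the map
$$\iota:\Gamma(2Q)\to\T,\qquad\iota(\theta,\beta)=\theta+P^{-n}\beta,$$
is injective, and it multiplies measures by $P^{-nR}$. The major arcs are
$\grM=\iota(\Gamma(Q))$, and the minor arcs are $\grm=\T\setminus\grM$.

\subsection{Exponential sums}
We use the following estimate.

\smallskip

(D) {\em Weyl's inequality} \cite[Lemma~2.4]{Va}. Let
$\varphi(h)=\vartheta h^n+\cdots$ be a real polynomial, where
$|\vartheta-b/q|\leq q^{-2}$ for coprime integers $b$ and $q\geq1$. Then
$$\sum_{h=1}^He(\varphi(h))\ll_{n,\eps}
H^{1+\eps}\big(q^{-1}+H^{-1}+qH^{-n}\big)^{2^{1-n}}.$$

\smallskip

Note that the right hand side increases with $H$, since $2^{n-1}\geq n$.

\begin{lemma}\label{weyl}
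There is $\eta\in(0,1)$ such that $\min_j|S_j(\alpha)|\ll Q^{-2\eta}$ for
$\alpha\in\grm$.
\end{lemma}

\begin{proof}
For $\xi\in\calO_F$ the $\Q$-span of $N(\calO_K)$ contains $(h+\xi)^n$ for
all $h\in\Z$, and so contains $n\xi$, the coefficient of $h^{n-1}$. This
span is therefore $F$. Since the $\bfa_j$ span $F^r$ over $F$, we can fix
indices $j_l$ and elements $\xi_l\in M\calO_K$ such that the vectors
$$\bfw_l=N(\xi_l)\bfa_{j_l}\in\Z^R,\qquad 1\leq l\leq R,$$
have non-zero determinant $\Delta$.

Put $Z=Q^{1/(R+1)}$, and lift $\alpha\in\grm$ to $\R^R$. Dirichlet's
approximation theorem gives coprime integers $b_l$, $q_l$ with
$$1\leq q_l\leq P^n/Z,\qquad|q_l\,\alpha\cdot\bfw_l-b_l|\leq ZP^{-n}.$$
Define $\theta\in\Q^R$ by $\theta\cdot\bfw_l=b_l/q_l$ for all $l$. Then
$\Delta q_1\cdots q_R\,\theta\in\Z^R$ and $|\alpha-\theta|\ll ZP^{-n}$. If
every $q_l$ were at most $Z$, then $\alpha$ would lie in $\grM$, because
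$Q=Z^{R+1}$ is large. Hence $Z<q_l\leq P^n/Z$ for some $l$.

Let $j=j_l$, and partition $\calB_j$ according to the cosets of $\Z\xi_l$.
As $\xi_l\in M\Z^k$ and a cube is convex, each part is a progression
$\{x+h\xi_l:1\leq h\leq H\}$ with $H\ll P$. There are $O(P^{k-1})$ parts,
since each ends within distance $O(1)$ of the boundary of the cube. On each
of them the phase $\alpha\cdot N(x+h\xi_l)\bfa_j$ is a polynomial
$(\alpha\cdot\bfw_l)h^n+\cdots$ in $h$. By (D) we obtain
$S_j(\alpha)\ll P^\eps Z^{-2^{1-n}}$. This is enough, as $P$ and $Z$ are
fixed positive powers of $Q$.
\end{proof}

\begin{lemma}\label{mean}
If $(\bfa_i)_{i\in J}$ is a basis of $F^r$, then
$$\int_\T\prod_{i\in J}|S_i(\alpha)|^2\dd\alpha\ll P^{-nR+\eps}.$$
\end{lemma}

\begin{proof}
The integral is the proportion of the tuples
$(x_i,x_i')\in\prod_{i\in J}\calB_i^2$ for which
$\sum_{i\in J}(N(x_i)-N(x_i'))\bfa_i=0$, that is, $N(x_i)=N(x_i')$ for all
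$i\in J$. Since $kr=nR$, it suffices to show that $N$ takes each value $v$
at most $O(P^\eps)$ times on $\calB_i$.

This is clear for $v=0$. If $N(x)=v\neq0$ with $x\in\calB_i$, then $x$
divides the integer $a=|N_{F/\Q}(v)|\ll P^k$. The ideal $a\calO_K$ has at
most $\tau(a)^k\ll P^\eps$ divisors, where $\tau$ is the divisor function,
and $x\calO_K$ is one of them. The absolute values of the conjugates of $x$
are $\ll P$ and have product at least $1$, so they are also $\gg P^{1-k}$.
Thus two such elements generating the same ideal differ by a unit whose
logarithmic embedding has size $O(\log P)$. By Dirichlet's unit theorem
there are $O((\log P)^{k-1})$ such units.
\end{proof}

\subsection{Minor and major arcs}

\begin{lemma}\label{minor}
We have $\displaystyle P^{nR}\int_\grm|S(\alpha)|\dd\alpha\ll Q^{-\eta}$.
\end{lemma}

\begin{proof}
Lemma \ref{weyl} gives $|S|\ll Q^{-2\eta}\sum_j\prod_{i\neq j}|S_i|$ on
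$\grm$. For each $j$ divide the vectors $\bfa_i$, $i\neq j$, into two
bases. By the Cauchy--Schwarz inequality and Lemma \ref{mean} the integral
of $\prod_{i\neq j}|S_i|$ over $\T$ is $O(P^{-nR+\eps})$. Now choose $\eps$
so that $P^\eps=Q^\eta$.
\end{proof}

Let $\Gamma_\infty=\R^R$, and for a prime $p$ let $\Gamma_p=(\Q_p/\Z_p)^R$
be the $p$-primary part of $(\Q/\Z)^R$. For $p\leq\infty$ let $\mu_p$ be
the uniform probability measure on $\Omega_p$, and put
$$\Phi_p(\gamma)=\int_{\Omega_p}e(\gamma\cdot f(\bfx))\dd\mu_p(\bfx),
\qquad\gamma\in\Gamma_p.$$
Note that $\Phi_p(0)=1$. Writing $\theta=\sum_p\theta_p$ with
$\theta_p\in\Gamma_p$, we define a bounded function on $\Gamma$ by
$$\Phi(\theta,\beta)=\Phi_\infty(\beta)\prod_{p<\infty}\Phi_p(\theta_p).$$
It does not depend on $P$.

\begin{lemma}\label{major}
On $\Gamma(2Q)$ we have $S\circ\iota=\Phi+O(Q^2/P)$. Consequently
$$\int_{\Gamma(2Q)}|S\circ\iota-\Phi|\ll Q^{-1}.$$
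\end{lemma}

\begin{proof}
By homogeneity $S(\iota(\theta,\beta))$ is the mean over $\calB$ of
$$e(\theta\cdot f(\bfx))\,e(\beta\cdot f(\bfx/P)).$$
Let $q$ be the order of $\theta$, and tile $\R^D$ by half-open cubes of
side $qM$. The tiles contained in $P\Omega_\infty$ cover all but a
proportion $O(q/P)$ of $\calB$, and likewise of the volume of
$P\Omega_\infty$. In each of these tiles the points of $\calB$ represent
once each of the $q^D$ classes modulo $qM$ allowed by the sets $\Omega_p$.
By the Chinese remainder theorem the mean of the first factor over these
points is $\prod_p\Phi_p(\theta_p)$. The second factor differs from its
integral mean over the tile by $O(q|\beta|/P)$. Averaging over the tiles
gives $\Phi(\theta,\beta)+O(q(1+|\beta|)/P)$, which is the first assertion.
The second follows since $\Gamma(2Q)$ has measure $O(Q^{2R+1})$.
\end{proof}

\subsection{Singular series and singular integral}

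\begin{lemma}\label{sing}
We have $\int_{\Gamma\setminus\Gamma(Q)}|\Phi|\ll Q^{-\eta}$. In particular
$\Phi$ is integrable. Moreover, $\sigma=\int_\Gamma\Phi$ is positive.
\end{lemma}

\begin{proof}
Since $\iota$ is injective, it maps $\Gamma(2Q)\setminus\Gamma(Q)$ into
$\grm$. Lemmas \ref{major} and \ref{minor} give
$$\int_{\Gamma(2Q)\setminus\Gamma(Q)}|\Phi|\leq
P^{nR}\int_\grm|S(\alpha)|\dd\alpha+O(Q^{-1})\ll Q^{-\eta}.$$
This holds for every large $Q$, and $\Phi$ is a fixed function. Summing the
bounds for $Q,2Q,4Q,\ldots$ proves the first assertion.

We now know that $\prod_{p\leq\infty}\|\Phi_p\|_1=\int_\Gamma|\Phi|$ is
finite. Here $\|\Phi_\infty\|_1>0$, and $\|\Phi_p\|_1\geq\Phi_p(0)=1$ for
finite $p$. Hence every $\Phi_p$ is integrable, and
$\sum_{p<\infty}(\|\Phi_p\|_1-1)$ converges. Put
$\sigma_p=\int_{\Gamma_p}\Phi_p$. Then
$\sigma=\prod_{p\leq\infty}\sigma_p$, and this product converges absolutely
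because $|\sigma_p-1|\leq\|\Phi_p\|_1-1$ for finite $p$. It remains to show
that each $\sigma_p$ is positive.

The function $\Phi_p$ is the Fourier transform of the measure $f_*\mu_p$ on
$\Z_p^R$, or on $\R^R$ if $p=\infty$. By Fourier inversion this measure has
a continuous density, whose value at $0$ is $\sigma_p$. Write
$\bfx^{(p)}=(x_j)$. For $\lambda_j\in F\otimes_\Q\Q_p$ the differential of
$f$ at $\bfx^{(p)}$ sends $(\lambda_jx_j)$ to
$n\sum_j\lambda_jN(x_j)\bfa_j$. It is therefore surjective, as the $N(x_j)$
are invertible and the $\bfa_j$ span $F^r$. By the inverse function theorem
the components of $f$ are part of a system of local analytic coordinates at
$\bfx^{(p)}$, which is a zero of $f$ in the open set $\Omega_p$. Hence near
$0$ the measure $f_*\mu_p$ is at least a positive multiple of the Haar
measure, and $\sigma_p>0$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm2} and \ref{thm3}}

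\begin{proof}[Proof of Theorem \ref{thm3}]
Lemmas \ref{minor}, \ref{major} and \ref{sing} give
$$P^{nR}\int_\T S(\alpha)\dd\alpha=\int_{\Gamma(Q)}\Phi+O(Q^{-\eta})
=\sigma+O(Q^{-\eta}).$$
We have $\#\calB=(2P/M^2)^D+O(P^{D-1})$ and $D-nR=mn(r+1)$. By
(\ref{count}) the theorem holds with $\mu=(2/M^2)^D\sigma$ and
$\delta=\eta/(2R+4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
After clearing denominators we may assume that $\bfa_j\in\calO_F^r$. A
point of $\prod_\nu Y(F_\nu)$ is the same as a family of points
$\bfy^{(p)}\in Y(F\otimes_\Q\Q_p)$, $p\leq\infty$. Put
$\bfx^{(\infty)}=(1,\bfy^{(\infty)})$. For finite $p$ let
$\bfx^{(p)}\in\Z_p^D$ be the product of $(1,\bfy^{(p)})$ with a suitable
power of $p$. These are zeros of $f$ with invertible components.

Let $\Sigma$ be a finite set of places of $\Q$. Choose $M$ large and
divisible by a high power of each prime in $\Sigma$. For large $P$,
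Theorem \ref{thm3} provides a zero $\bfx\in\calO_K^{2r+1}$ of $f$ such that
$\bfx/P$ is close to $\bfx^{(\infty)}$, and $\bfx$ is close to $\bfx^{(p)}$
for the primes $p\in\Sigma$. In particular all the $x_j$ are non-zero, so
$$\bfy=(x_1/x_0,\ldots,x_{2r}/x_0)\in Y(F).$$
The map $\bfx\mapsto\bfy$ is invariant under scaling, is continuous at
$\bfx^{(p)}$, and sends $\bfx^{(p)}$ to $\bfy^{(p)}$. Thus $\bfy$ is as
close as we wish to $\bfy^{(p)}$ for all $p\in\Sigma$.
\end{proof}

\end{document}
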